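# Dynamical many-body localization in a non-integrable lattice of kicked rotors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that dynamical many-body localization of interacting linear kicked rotors survives the loss of exact solvability, for any number of rotors and in any lattice dimension. Integrability is broken by local analytic couplings of strength $\varepsilon$ that are linear in the momenta. Below a threshold independent of the number $d$ of rotors, we construct a complete set of exponentially localized integrals of motion and bound every momentum for all times. The kicking and interaction potentials may be arbitrarily strong. The construction works for a fraction at least $(1-\varepsilon^c)^d$ of all frequency vectors, and this is optimal up to the value of $c$.

## I. INTRODUCTION

A single quantum kicked rotor stops absorbing energy, through a mechanism akin to Anderson localization [1]. Whether a macroscopic number of interacting rotors can do the same is a long-standing question.

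Keser, Ganeshan, Refael and Galitski [2] settled it for a solvable model, in which the kinetic energy is $2\pi\sum_x\alpha_xp_x$ and the kicks and interactions depend only on the angles. Extending a construction of Berry [3], they found integrals of motion that bound all momenta when the frequencies $\alpha_x$ are generic. Their solution relies on every angle rotating rigidly, unaffected by the others. They conjectured that localization and these integrals persist in non-integrable generalizations, for any number of rotors.

Later work on non-integrable rotors has been mostly numerical or heuristic. Localization was found for two and three relativistic rotors [4] and for two coupled linear rotors [5], whereas coupled quadratic rotors show anomalous diffusion [6]. Localization has also been observed in a kicked Bose gas [7].

Three groups of rigorous results bear on the conjecture.

- At fixed $d$, the Arnold–Moser theorem [8] yields localization for Hamiltonians of first order in the momenta [9]. The allowed coupling depends on $d$.
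- For classical chains, Wayne [10] obtained a threshold that decays as a power of $d$. Constructions of invariant tori on infinite lattices [11,12] require the amplitudes or couplings to decay away from an origin.
- Thresholds independent of the size are known for static, one-dimensional spin chains. Imbrie's argument [13] assumes limited level attraction. It has recently been amended and extended, and the assumption has been removed for chains with heavy-tailed weak bonds [14]. De Roeck, Giacomin, Huveneers and Prośniak [15] proved unconditionally that a chain of length $d$ with coupling $\gamma$ is localized with probability at least $e^{-\gamma^cd}$.

In this work we prove the conjecture of Ref. [2] for all weak, finite-range, analytic perturbations of first order in the momenta. The threshold and all local bounds are independent of $d$, the couplings may be translation invariant, and the lattice may have any dimension. To our knowledge, no size-independent threshold was previously known for such rotors, even for the classical motion of the angles in one dimension.

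The closest earlier work is Ref. [15]. We borrow its sequence of scales and its device of lowering the order of crowded diagrams. We also follow Refs. [13,15] in estimating some denominators probabilistically and the rest inductively. The new ingredient is a box-counting measure of crowding. It forces the denominators of an uncrowded diagram to be mostly linearly independent, and it uses no ordering of the sites. Our theorem does not imply that of Ref. [15], where denominators depend on the spin configuration.

Section II defines the model and Sec. III states the results. Section IV discusses the dependence on the frequencies. The proofs are in Sec. V, with one counting estimate left to the Appendix. Section VI concludes.

## II. THE MODEL

We place a rotor, with angle $\theta_x$ and momentum $p_x=-i\partial/\partial\theta_x$, on each site of a finite set $\Lambda\subset\mathbb Z^D$, and write $d=|\Lambda|$. The Floquet operator is $U=e^{-iV}e^{-iH_0}$, with

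$$H_0=2\pi\alpha\cdot p+J(\theta)+\tfrac12\sum_x\{f_x(\theta),p_x\},\qquad V=V_0(\theta)+\tfrac12\sum_x\{\tilde f_x(\theta),p_x\}.\tag{1}$$

The solvable model of Ref. [2] has $f=\tilde f=0$. In general the angles obey $\dot\theta_x=2\pi\alpha_x+f_x(\theta)$ between kicks. They form a lattice of nonlinearly coupled phase oscillators, and the exact solution is lost.

It is convenient to treat the larger class

$$H(t)=2\pi\chi(t)\,\alpha\cdot p+W(t),\tag{2}$$

where $\chi$ and $W$ are continuous with period 1, $\chi\ge0$ and $\int_0^1\chi=1$. Now $U$ denotes the evolution from $t=0$ to $t=1$. Equation (1) is the case $H=\chi H_0+\tilde\chi V$, where $\chi$ and $\tilde\chi$ are pulses of unit area in the first and second halves of the period.

For $k\in\mathbb Z^\Lambda$ and $a=(u,v)\in\mathbb C^\Lambda\times\mathbb C$, define the *monomial*

$$E(k,a)=e^{ik\cdot\theta}\,[u\cdot(p+k/2)+v].$$

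A *support* of the monomial is a nonempty connected set $S\subset\Lambda$ outside which $k$ and $u$ vanish. We write $|k|=\sum_y|k_y|$, $\|u\|=\sum_y\sup_t|u_y(t)|$ and $\|v\|=\sup_t|v(t)|$.

We assume that $W=\sum_{|S|\le R}\sum_kE(k,a_{S,k})$, where each term has support $S$ and $a_{S,-k}=\overline{a_{S,k}}$. We also assume that, for some $\rho>0$ and every site $x$,

$$\sum_{S\ni x}\sum_ke^{2\rho|k|}\|u_{S,k}\|\le\varepsilon,\qquad\sum_{S\ni x}\sum_ke^{2\rho|k|}\|v_{S,k}\|\le M.\tag{3}$$

Thus $\varepsilon$ bounds the terms that break integrability, and $M>0$ bounds the potentials. Coefficients are measured by

$$|a|=\|u\|+(\varepsilon/M)\|v\|.$$

Below, the positive constants $\varepsilon_*,c,C$ depend only on $D$, $R$ and $\rho$. In particular they are independent of $\Lambda$ and $M$.

## III. MAIN RESULTS

### A. Integrals of motion

We call an operator a *local correction at $x$* if it equals $\sum_iE(k_i,a_i)$ on smooth functions, with supports $S_i\ni x$ and

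$$\sum_i|a_i|\,e^{|S_i|+\rho|k_i|/4}\le C\sqrt\varepsilon.\tag{4}$$

**Theorem 1.** *Assume (3) with $0<\varepsilon\le\varepsilon_*$. There is a compact set $\mathcal A\subset[0,1]^\Lambda$, of volume at least $(1-\varepsilon^c)^d$, with the following property. For each $\alpha\in\mathcal A$ there are a unitary $Q$, a real number $\varphi$ and a vector $\omega\in[0,1]^\Lambda$ such that*

$$U=\exp\Big[-i\varphi-2\pi i\sum_x\omega_x\hat C_x\Big],\qquad\hat C_x=Q^\dagger p_xQ,\tag{5}$$

*and each $\hat C_x-p_x$ is a local correction at $x$.*

The $\hat C_x$ commute with one another and with $U$, and have integer spectrum. They extend the integrals of Ref. [2] to the perturbed model. The states $Q^\dagger e^{im\cdot\theta}$, $m\in\mathbb Z^\Lambda$, form a complete set of Floquet eigenstates, with quasienergies $\varphi+2\pi\omega\cdot m$.

### B. Momentum and energy dynamics

Let $p_x(N)=U^{-N}p_xU^N$.

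**Theorem 2.** *For $\alpha\in\mathcal A$, every site $x$ and every integer $N$, the operator $p_x(N)-p_x$ is a local correction at $x$. Consequently, for every smooth normalized state $\psi$,*

$$\|(p_x(N)-p_x)\psi\|\le C\sqrt\varepsilon\,\max_ye^{-|x-y|}\|p_y\psi\|+C\Big(\sqrt\varepsilon+\frac M{\sqrt\varepsilon}\Big).\tag{6}$$

If all $\langle p_y^2\rangle$ are initially below a common bound, they therefore stay bounded uniformly in $N$ and $d$. So does the energy per rotor $\langle H_0\rangle/d$, because $H_0$ is a sum of local terms of first order in $p$.

## IV. LOCALIZATION AND THE CHOICE OF $\alpha$

### A. Case I: the solvable limit

For $f=\tilde f=0$, almost every $\alpha$ is localized [2]. However, the integrals of motion contain denominators such as $\sin\pi\alpha_x$. Even in this limit, a bound that is uniform over the sites excludes a small interval for every rotor. The factor $M/\sqrt\varepsilon$ in Eq. (6) reflects this tradeoff. Since $\varepsilon$ is only an upper bound in Eq. (3), one may always take $\varepsilon=\varepsilon_*$.

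### B. Case II: a phase-locked rotor

Away from the solvable limit, localization itself can fail for most $\alpha$. Take Eq. (1) with $\tilde f=0$, a small $\lambda>0$, and

$$f_x=-\lambda\sin\theta_x+\frac\lambda{6D}\sum_{y\in\Lambda:\,|y-x|=1}\sin(\theta_y-\theta_x).\tag{7}$$

Then Eq. (3) holds with $\varepsilon$ proportional to $\lambda$.

**Proposition.** *If $0\le\alpha_x\le\lambda/6\pi$ for some $x$, there is a smooth state $\psi$ with $\sum_y\|p_yU^N\psi\|^2\to\infty$.*

*Proof.* Whatever the other angles are, $\dot\theta_x<0$ at $\theta_x=\pi/2$ and $\dot\theta_x>0$ at $\theta_x=-\pi/2$. The period map $F$ of the angles therefore sends the slab $\Sigma=\{|\theta_x|\le\pi/2\}$ into its interior. The open set $O=\operatorname{int}\Sigma\setminus F(\Sigma)$ is nonempty, and its images $F^N(O)$, $N\ge0$, are disjoint.

If $\psi$ is supported in $O$, then $U^N\psi$ is supported in $F^N(O)$. These states are orthonormal, so their amplitude on each momentum eigenstate tends to zero. The claim follows. ∎

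Related instabilities of resonant transport equations are studied in Ref. [17].

For the model (7), the localized frequencies thus have volume at most $(1-\lambda/6\pi)^d$. The volume in Theorem 1 is therefore optimal up to the exponent $c$.

### C. Case III: random frequencies

Although $\mathcal A$ has small volume, a typical $\alpha$ agrees with a point of $\mathcal A$ at nearly all sites.

**Corollary.** *Let the $\alpha_x$ be independent and uniform on $[0,1]$. With probability at least $1-e^{-2\varepsilon^cd}$, one can move $\alpha$ into $\mathcal A$ by changing at most $4\varepsilon^{c/2}d$ of its components.*

*Proof.* Talagrand's inequality for product measures [18] gives $\mathbb P(\mathcal A)\,\mathbb P(\operatorname{dist}(\alpha,\mathcal A)\ge s)\le e^{-s^2/4d}$, where dist counts differing components. We may assume $\varepsilon^c\le1/2$, so that $\mathbb P(\mathcal A)\ge e^{-2\varepsilon^cd}$. Take $s=4\varepsilon^{c/2}d$. ∎

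By the Proposition, a fraction at least of order $\varepsilon$ must be retuned in the model (7).

## V. DERIVATION OF MAIN RESULTS

We remove $W$ by successive unitary transformations. A term of order $n$ can have a denominator exponentially small in $n$. Bounding each denominator separately would cost a fixed amount of decay rate at every step, and the iteration would fail. We therefore bound whole products of denominators.

### A. Commutators

A direct computation gives

$$[E(k,a),E(k',a')]=E\big(k+k',\,(u\cdot k')a'-(u'\cdot k)a\big).\tag{8}$$

This vanishes if the supports are disjoint.

An *expansion* $X$ is a sum of monomials $E(k_i,a_i)$ with assigned supports $S_i$ and weights $c_i>0$. We use a local norm of the kind used in Ref. [16],

$$\|X\|_r=\max_x\sum_{i:\,S_i\ni x}c_i|a_i|\,e^{|S_i|+r|k_i|}.$$

The commutator of two expansions is expanded over pairs with intersecting supports. Each pair is assigned the union of the supports and the product of the weights.

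**Lemma 1.** *For $0<\delta\le r$ and $m\ge1$,*

$$\frac1{m!}\|\operatorname{ad}_X^mY\|_{r-\delta}\le\Big(\frac{4\|X\|_r}\delta\Big)^m\|Y\|_r.$$

*Proof.* Let primes refer to $Y$. The exponential factor in the norm is submultiplicative, and $|(u\cdot k')a'|\le\sum_y\sup_t|u_y|\,|k'_y|\,|a'|$.

For pairs with $x\in S'$, sum first over the terms of $X$ whose support contains $y$, then over $y$, then over the terms of $Y$. For pairs with $x\in S$, sum first over the terms of $Y$ whose support contains $y$, then over $y$, then over the terms of $X$. Since $|k'|e^{-\delta|k'|}\le1/(e\delta)$, each sum is at most $\|X\|_r\|Y\|_r/(e\delta)$.

The other term in Eq. (8) is symmetric, so $\|[X,Y]\|_{r-\delta}\le4\|X\|_r\|Y\|_r/(e\delta)$. Apply this $m$ times with $\delta/m$ in place of $\delta$, and use $m^m\le e^mm!$. ∎

### B. Diagrams

Set $\beta=47/48$ and $c_D=3\cdot2^D$. Let $L\ge144c_D$ be a power of two, to be fixed later, and put

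$$\sigma_j=2^jL,\qquad L_j=\beta^j\sigma_j.$$

Then $L_{j+1}=2\beta L_j<2L_j$ and $\sum_{j\ge0}1/L_j\le3/L$.

A dyadic cube is a set $2^i(z+[0,1)^D)$ with $z\in\mathbb Z^D$. We measure the complexity of a harmonic $k$ by

$$w_j(k)=\sum_x|k_x|^{1/2}+\#\{\text{dyadic cubes of side }2,4,\dots,\sigma_j\text{ that meet }\operatorname{supp}k\}.\tag{9}$$

A *diagram* $g$ has a connected support $S(g)\subset\Lambda$, a harmonic $k(g)$ vanishing outside $S(g)$, and an integer size $n(g)$. The set $\mathcal G_j$ of diagrams of *stage* $j$ is defined recursively. It contains three kinds of diagram, of which only the first occurs for $j=0$.

1. A *seed* is any triple $(S,k,n)$ with $n\ge\max\{L_j,\ \beta^j|S|,\ w_j(k)\}$.
2. A *copy* has one child $g'\in\mathcal G_{j-1}$ with $n(g')\ge L_j$, and inherits its support, harmonic and size.
3. A *join* has a multiset of two or more children in $\mathcal G_{j-1}$. Its support is the union of theirs and must be connected. Its harmonic $k$ and size $n$ are the sums of theirs, and must satisfy $w_j(k)>\beta n$.

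By induction, every $g\in\mathcal G_j$ has $n\ge L_j$ and $|S|\le\beta^{-j}n$. Moreover,

$$S(g)\text{ meets at most }c_D\,n(g)/L_j\text{ dyadic cubes of side }\sigma_j.\tag{10}$$

Indeed, a walk around a spanning tree covers $S$ with fewer than $2|S|$ visits. Cut it into at most $1+2|S|/\sigma_j\le3n/L_j$ pieces of at most $\sigma_j$ visits. Each piece meets at most $2^D$ cubes.

A multiset that satisfies all the conditions for a join except $w_j(k)>\beta n$ is called *crowded*. In that case

$$(S,k,\lceil\beta n\rceil)\text{ is a seed of stage }j,\tag{11}$$

because $\beta n\ge2\beta L_{j-1}=L_j$, $\beta n\ge\beta^j|S|$ and $\beta n\ge w_j(k)$.

We regard a diagram as a rooted tree whose nodes are diagrams and whose leaves are seeds. The harmonic and size of a node are the sums over its leaves. A leaf $\ell$ of $g$ *dominates at* $x$ if

$$|k(\ell)_x|>\sum_{\ell'\ne\ell}|k(\ell')_x|,$$

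where the sum runs over the other leaves of $g$. A leaf is *dominant* if it dominates at some site.

**Lemma 2.** *Let $g\in\mathcal G_j$ have size $n$, and let $n^\circ$ be the total size of its non-dominant leaves. Then $|k(g)|\le4n^2$. If $k(g)\ne0$, then $n^\circ<n/6$.*

*Proof.* Put $\tau_\ell=1$ for dominant leaves and $\tau_\ell=3/4$ for the others. We bound the two parts of $w_j(k(g))$ in turn.

Fix a site $x$, and let $m_\ell=|k(\ell)_x|$ and $m=\sum_\ell m_\ell$. If no leaf dominates at $x$, then every $m_\ell\le m/2$, so $\sum_\ell\sqrt{m_\ell}\ge\sqrt{2m}$. If $\ell_0$ dominates at $x$, then $\sqrt m\le\sqrt{m_{\ell_0}}+\frac12\sqrt{m-m_{\ell_0}}$. In both cases

$$|k(g)_x|^{1/2}\le\sum_\ell\tau_\ell|k(\ell)_x|^{1/2}.$$

Next, call a cube of side $\sigma_i$, $1\le i\le j$, *late* if it meets $\operatorname{supp}k(\ell)$ for a leaf of stage below $i$. Such a leaf has an ancestor of stage $i$, and the nodes of stage $i$ have total size at most $n$. By Eq. (10), there are at most $\sum_ic_Dn/L_i\le n/48$ late cubes.

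Consider a cube that is counted in $w_j(k(g))$ and is not late. Every leaf whose harmonic meets this cube counts it in $w_{j(\ell)}(k(\ell))$, where $j(\ell)$ is the stage of the leaf. Either there are at least two such leaves, or there is exactly one and it is dominant. In both cases their $\tau_\ell$ add up to at least 1. Hence

$$w_j(k(g))\le\sum_\ell\tau_\ell\,w_{j(\ell)}(k(\ell))+\frac n{48}\le n-\frac{n^\circ}4+\frac n{48}.\tag{12}$$

This gives $|k(g)|\le w_j(k(g))^2\le4n^2$.

If $g$ has one leaf and $k(g)\neq0$, then $n^\circ=0$. If it has several leaves, it is a join or a repeated copy of a join. Since $w_j$ increases with $j$, we then have $w_j(k(g))>n-n/48$, and Eq. (12) gives $n^\circ<n/6$. ∎

### C. Products of small denominators

A diagram of stage $j$ is *active* if $n<L_{j+1}$ and $k\ne0$. Active diagrams are the ones that will acquire a denominator. For $\omega\in[0,1]^\Lambda$ put

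$$b(k)=-\log\operatorname{dist}(\omega\cdot k,\mathbb Z)\in(0,\infty].$$

Let $B^+(g)$ be the sum of $b(k(h))$ over all active nodes $h$ of $g$, and let $B(g)$ be the same sum with the root omitted. Thus $B(g)$ is the sum of $B^+$ over the children of $g$, and it vanishes for a seed.

**Lemma 3.** *There are a constant $K\ge8$, depending only on $D$, and a closed set $\Omega\subset[0,1]^\Lambda$ of volume at least $(1-e^{-L})^d$, such that*

$$B^+(g)\le Kn(g)\quad\text{for all }\omega\in\Omega\text{ and all diagrams }g.\tag{13}$$

*Proof.* Let $g$ be active, of size $n$. Call an active node $h$ of $g$ *good* if the dominant leaves of $g$ that belong to $h$ have total size at least $\frac23n(h)$. By Lemma 2 the root is good. Define the event

$$\mathcal E_g=\Big\{\omega:\ \sum_{h\text{ good}}b(k(h))>Kn/2\Big\}.$$

These events are open. Let $\Omega$ be the complement of their union over all active $g$.

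*Step 1: Eq. (13) holds on $\Omega$.* We use induction on the stage. If $g$ is not active, sum the bound over its children. If $g$ is active, consider the maximal nodes among those that are active but not good. They have disjoint sets of leaves, and more than a third of the size of each is non-dominant. Their total size is therefore at most $3n^\circ\le n/2$. By induction, they and their descendants contribute at most $Kn/2$ to $B^+(g)$. All remaining active nodes are good, and they contribute at most $Kn/2$.

*Step 2: the good nodes form two linearly independent families.* An active node $h'$ of stage $i$ cannot be the child of a copy. Unless it is the root, it thus has a sibling of size at least $L_i>n(h')/2$. Every proper ancestor $h$ of $h'$ then satisfies

$$n(h')<\tfrac23n(h).\tag{14}$$

Define the *successors* of a good node to be the maximal good nodes strictly below it. By Eq. (14), a good node with at most one successor has a dominant leaf that belongs to no successor. Color the good nodes red and blue, so that every node with two or more successors has successors of both colors.

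We claim that each good $h$ has a dominant leaf belonging to no node of the same color strictly below $h$. To find one, descend from $h$ through successors of the color opposite to that of $h$, until reaching a node with at most one successor. That node supplies the leaf.

Fix a color. For $h$ of that color, let $k'(h)$ be the sum of $k(\ell)$ over the leaves of $h$ that belong to no node of that color strictly below $h$. These sets of leaves are disjoint, and each contains a leaf that dominates at some site $x_h$. By the triangle inequality,

$$|k'(h)_{x_h}|>\sum_{h'\ne h}|k'(h')_{x_h}|.$$

Suppose $\sum_ht_hk'(h)=0$. Evaluating this at $x_h$, for an $h$ with the largest $|t_h|$, shows that all $t_h$ vanish. The vectors $k(h)$ are obtained from the $k'(h)$ by a triangular transformation with unit diagonal, so they too are linearly independent.

*Step 3: the probability of $\mathcal E_g$.* Let $\omega$ be uniformly distributed. For linearly independent integer vectors $k$, the variables $\omega\cdot k$ mod 1 are independent and uniform, since all their nontrivial joint Fourier coefficients vanish. For each of them, $\mathbb E\,e^{b(k)/2}=2\sqrt2<3$.

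There are at most $\sum_in/L_i\le n$ good nodes. The Cauchy–Schwarz inequality, applied to the two colors, gives

$$\mathbb E\exp\Big[\tfrac14\sum_{h\text{ good}}b(k(h))\Big]\le3^{n/2}\le e^n.$$

By Markov's inequality, $\mathbb P(\mathcal E_g)\le e^{(1-K/8)n}$.

*Step 4: the volume of $\Omega$.* The event $\mathcal E_g$ is determined by the *skeleton* of $g$, meaning its tree together with the size and harmonic of each leaf. We list one event per skeleton. It depends only on the $\omega_x$ with $x\in X(g)=\bigcup_\ell\operatorname{supp}k(\ell)$, and $|X(g)|\le n$.

The Appendix shows that at most $e^{C_1n}$ skeletons of size $n$ have a given site in $X(g)$, where $C_1\ge0$ depends only on $D$. Set $K=8(C_1+4)$.

We use the Lovász local lemma [19] in the following form. Suppose finitely many events depend on independent variables, and there are numbers $z_{\mathcal E}\in(0,1)$ with $\mathbb P(\mathcal E)\le z_{\mathcal E}\prod(1-z_{\mathcal E'})$, where the product runs over the other events sharing a variable with $\mathcal E$. Then the probability that no event occurs is at least $\prod_{\mathcal E}(1-z_{\mathcal E})$.

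Take $z_{\mathcal E}=e^{-(C_1+2)n}$ for an event of size $n$. The sum of $z_{\mathcal E}$ over the events involving one site is at most $\sum_{n\ge L}e^{-2n}\le e^{-L}$. The corresponding product of $1-z_{\mathcal E}$ is thus at least $1-e^{-L}\ge e^{-1}$. The hypothesis follows from $|X(g)|\le n$ and $\mathbb P(\mathcal E)\le z_{\mathcal E}e^{-n}$.

Every finite family of events is therefore avoided with probability at least $(1-e^{-L})^d$. By continuity of the measure, so is the whole countable family. ∎

### D. The iteration

Fix $\omega\in\Omega$, and for now let $\alpha\in\mathbb R^\Lambda$ be arbitrary. Put

$$\rho_j=\tfrac\rho2(1+2^{-j}),\qquad\delta_j=\rho_j-\rho_{j+1}=\rho\,2^{-j-2},\qquad\varepsilon_j=3^{-j}\sqrt\varepsilon,$$

$$\mu_j=96K+\sum_{i\ge j}2/L_i,\qquad r_j=e^{-3KL_j}.$$

We construct periodic Hamiltonians $H_j=Z_j+W_j$, starting from Eq. (2) at $j=0$, of the form

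$$Z_j=2\pi\xi_j(t)\cdot p+\varphi_j(t),\qquad W_j=\sum_{g\in\mathcal G_j}E(k(g),a_g(t)).$$

The term labeled $g$ has support $S(g)$. The inductive bound is

$$\|W_j\|_{\rho_j}\le\varepsilon_j\quad\text{with weights }e^{\mu_jn(g)-B(g)}.\tag{15}$$

Every rule below is invariant under reversing all harmonics and conjugating all coefficients. Hence $\xi_j$ and $\varphi_j$ are real, and the Hamiltonians and generators are Hermitian.

*Initial step.* Take $\xi_0=\chi\alpha$, $\varphi_0=0$ and $W_0=W$. Assign the term $(S,k)$ to the seed of size $n=\lceil\max\{L,|S|,w_0(k)\}\rceil$. Then

$$n\le L+1+R+R\log_2L+\sqrt{R|k|},\qquad\mu_0\sqrt{R|k|}\le\rho|k|+\mu_0^2R/4\rho.$$

Since $\mu_0\le96K+1$, Eq. (3) gives $\|W_0\|_\rho\le2\varepsilon e^{C_2L}$, where $C_2$ depends only on $D$, $R$ and $\rho$.

Let $L$ be the largest power of two with $2\varepsilon e^{C_2L}\le\sqrt\varepsilon$. For small $\varepsilon_*$ we have $L\ge144c_D$, and

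$$e^{-L}\le(4\varepsilon)^{1/(4C_2)}.\tag{16}$$

*The generator.* Split $W_j=W^{\rm act}+W^{\rm zero}+W^{\rm high}$. The first part contains the active diagrams, the second those with $n<L_{j+1}$ and $k=0$, and the third those with $n\ge L_{j+1}$. The first two sums are finite.

Let $\bar\xi_j=\int_0^1\xi_j\,dt$. Let $\omega_j$ be the coordinatewise projection of $\bar\xi_j$ onto the box of half-width $r_j$ centered at $\omega$. Define $A_j=\sum_{g\text{ active}}E(k(g),\tilde a_g)$ by

$$\tilde a_g(t)=\frac1{1-e^{-2\pi i\omega_j\cdot k}}\int_{t-1}^t\exp\Big[-2\pi i\,k\cdot\!\int_s^t\xi_j\Big]a_g(s)\,ds,\qquad k=k(g).\tag{17}$$

For an active $g$, Lemmas 2 and 3 give $|k|\le16L_j^2$ and $e^{-b(k)}\ge e^{-2KL_j}$. Since $K\ge8$, it follows that $r_j|k|\le\frac12e^{-b(k)}$. Using $|1-e^{2\pi iy}|\ge4\operatorname{dist}(y,\mathbb Z)$, we obtain

$$|\tilde a_g|\le e^{b(k)}|a_g|.\tag{18}$$

*The new Hamiltonian.* Define $Z_{j+1}=Z_j+W^{\rm zero}$ and

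$$W_{j+1}=W^{\rm high}+\sum_{m\ge1}(i\operatorname{ad}_{A_j})^m\Big[\frac{W_j}{m!}-\frac{W^{\rm act}}{(m+1)!}\Big].\tag{19}$$

If $\omega_j=\bar\xi_j$, then Eq. (17) is the periodic solution of $\dot A_j+i[Z_j,A_j]=W^{\rm act}$. In that case

$$H_{j+1}=e^{iA_j}H_je^{-iA_j}-\int_0^1e^{isA_j}\dot A_je^{-isA_j}\,ds,\tag{20}$$

which is the Hamiltonian governing $e^{iA_j(t)}\psi(t)$. The series involved converge by the estimate below. We will later choose $\alpha$ so that $\omega_j=\bar\xi_j$ for every $j$.

*Propagation of Eq. (15).* Assign each term of $W^{\rm high}$ to its copy. Each nested commutator in Eq. (19) involves a multiset of at least two diagrams $g_i$ whose supports have connected union. Assign it to the corresponding join or, if the multiset is crowded, to the seed (11).

Give the terms of both $A_j$ and $W_j$ the weights $e^{\mu_jn(g)-B^+(g)}$. By Eqs. (15) and (18), both norms at $\rho_j$ are then at most $\varepsilon_j$. A nested commutator of total size $n$ inherits the weight $\exp[\mu_jn-\sum_iB^+(g_i)]$.

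For a join $g$, this weight equals $e^{\mu_jn(g)-B(g)}$. For a crowded multiset, Lemma 3 shows that it is at least

$$e^{(\mu_j-K)n}\ge e^{\mu_j\lceil\beta n\rceil},$$

because $n-\lceil\beta n\rceil\ge n/96$ and $\mu_j\ge96K$. The right side is $e^{\mu_jn(g)-B(g)}$ for the new seed $g$.

Finally, replacing $\mu_j$ by $\mu_{j+1}$ gains a factor $e^{-2}$, since all sizes are at least $L_j$. For small $\varepsilon_*$ we have $4\varepsilon_j/\delta_j\le1/2$ for all $j$, and Lemma 1 gives

$$\|W_{j+1}\|_{\rho_{j+1}}\le e^{-2}\varepsilon_j\sum_{m\ge0}(4\varepsilon_j/\delta_j)^m\le2e^{-2}\varepsilon_j\le\varepsilon_{j+1}.$$

*Choice of $\alpha$.* Equations (13) and (15) imply $\sup_t|\xi_{j+1}-\xi_j|_\infty\le\varepsilon_je^{-95KL_j}$. Hence $\xi_j$ converges uniformly to some $\xi_\infty$, and

$$|\bar\xi_\infty-\bar\xi_j|_\infty\le r_j.\tag{21}$$

At fixed $\Lambda$, the functions $\varphi_j$ converge for the same reason.

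Each stage has finitely many diagrams of bounded size, so $\bar\xi_j$ is obtained by finitely many continuous operations. By Eq. (21), $\bar\xi_\infty$ is continuous in $(\alpha,\omega)\in\mathbb R^\Lambda\times\Omega$.

Since $\bar\xi_0=\alpha$, the map $\alpha\mapsto\omega+\alpha-\bar\xi_\infty$ sends the box $|\alpha-\omega|_\infty\le r_0$ into itself. Brouwer's theorem provides an $\alpha$ with

$$\bar\xi_\infty(\alpha,\omega)=\omega.\tag{22}$$

For any such $\alpha$, Eq. (21) gives $\omega_j=\bar\xi_j$. Equation (20) therefore holds at every step.

We define $\mathcal A$ as the set of all $\alpha$ that solve Eq. (22) for some $\omega\in\Omega$. It is the projection of a compact set, and so is compact.

Apply Eq. (13) to the stage-0 seed of size $L$ whose harmonic is the unit vector at $x$. It shows that $\omega_x$ lies at distance at least $e^{-KL}>r_0$ from 0 and 1. Thus $\mathcal A\subset[0,1]^\Lambda$.

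### E. Construction of the integrals of motion

Let $\alpha\in\mathcal A$ and $Q_j(t)=e^{iA_{j-1}(t)}\cdots e^{iA_0(t)}$. From now on we use unit weights. The earlier weights were at least 1, so $\|A_j\|_{\rho/2}$ and $\|W_j\|_{\rho/2}$ are at most $\varepsilon_j$.

Apply to an expansion $Y$ any composition of the maps $e^{\pm i\operatorname{ad}_{A_j}}$ in which each $j$ occurs at most twice. Expand each map in its power series, and use Lemma 1 with $\delta=\delta_j/4$. The total decrease of $r$ is at most $\rho/4$. The terms other than $Y$ itself therefore have total norm, at $r=\rho/4$, at most

$$\Big[\prod_{j\ge0}(1-16\varepsilon_j/\delta_j)^{-2}-1\Big]\|Y\|_{\rho/2}\le C\sqrt\varepsilon\,\|Y\|_{\rho/2}.\tag{23}$$

Inserting further maps only adds terms to this absolutely convergent series. For $Y=p_x$, every support contains $x$. Hence $Q_j^\dagger p_xQ_j-p_x$ converges, in the norm $\|\cdot\|_{\rho/4}$, to a local correction at $x$.

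It remains to take the limit of the operators, at $t=0$. This can be done at fixed $\Lambda$, with constants allowed to depend on $\Lambda$, $M$ and $\varepsilon$.

By Eq. (23), the $Q_j$ are uniformly bounded on the Sobolev space $H^1$. Also $\|(e^{\pm iA_j}-1)\psi\|\le\|A_j\psi\|=O(\varepsilon_j)\|\psi\|_{H^1}$. Therefore $Q_j$ and $Q_j^\dagger$ both converge strongly, and the limit $Q$ is unitary.

The Floquet operator of $H_j$ is $Q_jUQ_j^\dagger$. By Duhamel's formula it converges strongly to the Floquet operator of $\lim_jZ_j$, which is $U_\infty=e^{-i\varphi-2\pi i\omega\cdot p}$ with $\varphi=\lim_j\int_0^1\varphi_j$. This proves Eq. (5).

For smooth $\psi$, the vectors $p_xQ_j\psi=Q_j(Q_j^\dagger p_xQ_j)\psi$ converge. Since $p_x$ is closed, $\hat C_x-p_x$ is the local correction found above.

For Theorem 2, apply the same argument to $T_j=Q_j^\dagger U_\infty^NQ_j$, which converges strongly to $U^N$. In $T_j^\dagger p_xT_j$, each generator acts twice. Conjugation by $U_\infty^N$ fixes $p_x$ and multiplies every monomial by a phase. Equation (23) therefore holds uniformly in $N$, and $p_x(N)-p_x$ is a local correction at $x$.

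Equation (6) now follows from Eq. (4), from $|x-y|<|S|$ for $x,y\in S$, and from

$$\|E(k,a)\psi\|\le\sum_y|u_y|\,\|p_y\psi\|+\tfrac12\|u\|\,|k|+\|v\|.$$

### F. Volume of the localized set

A Hamiltonian of first order in $p$ transports wave functions along the flow of its vector field, which is the coefficient of $p$. The unitary $Q_j(t)$ acts on this flow as a periodic change of angle variables. It is a composition of flows, so it displaces the lifted angles by a bounded amount. It therefore preserves the limit points of $\theta(t)/2\pi t$ as $t\to\infty$.

Let $(\alpha,\omega)$ solve Eq. (22). Apply its transformation $Q_j(t)$ to the Hamiltonian with another frequency vector $\alpha'$. The result is

$$H_j+2\pi\chi\,Q_j\,(\alpha'-\alpha)\cdot p\,Q_j^\dagger.$$

By Eq. (23), each component of its vector field differs from that of $2\pi\xi_j(t)$ by at most $\varepsilon_j+2\pi\chi(t)(1+C\sqrt\varepsilon)|\alpha'-\alpha|_\infty$.

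Average over time and let $j\to\infty$. Every limit point of $\theta(t)/2\pi t$ for the $\alpha'$ flow then lies within $(1+C\sqrt\varepsilon)|\alpha'-\alpha|_\infty$ of $\omega$. Taking $\alpha'=\alpha$ identifies $\omega$ as the rotation vector of the $\alpha$ flow. Any two solutions of Eq. (22) thus obey

$$|\omega'-\omega|_\infty\le(1+C\sqrt\varepsilon)\,|\alpha'-\alpha|_\infty.$$

So $\alpha\mapsto\omega$ is a Lipschitz map from $\mathcal A$ onto $\Omega$. Covering $\mathcal A$ by cubes, and using Lemma 3 and Eq. (16), we find

$$\operatorname{vol}\mathcal A\ge\Big(\frac{1-e^{-L}}{1+C\sqrt\varepsilon}\Big)^d\ge(1-\varepsilon^c)^d$$

for suitable $c$ and $\varepsilon_*$. This completes the proof of Theorems 1 and 2. ∎

## VI. CONCLUSIONS

We have shown that the integrals of motion of interacting linear kicked rotors do not depend on exact solvability. They persist under every weak, finite-range, analytic perturbation of first order in the momenta, with a threshold and a localization length bounded independently of the number of rotors. For a typical large array, retuning a small fraction of the frequencies prevents heating at all times. Phase locking shows that some retuning can be necessary.

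The proof uses first order in $p$ in an essential way, since this keeps the dressed frequencies independent of the state. The conjecture of Ref. [2] remains open for quadratic and relativistic kinetic energies. Our constants are not optimized, and the set $\mathcal A$ is not given explicitly.

## APPENDIX: COUNTING SKELETONS

Fix a site $x$ and a size $n$. We describe any skeleton of an active diagram $g$, with $n(g)=n$ and $x\in X(g)$, by $O(n)$ bits. All implied constants depend only on $D$. This gives the bound $e^{C_1n}$ used in Lemma 3.

The stage $j$ of the root is fixed by $L_j\le n<L_{j+1}$. Choose one diagram representing the skeleton. For a node $h$ of stage $i$, let $\mathcal C(h)$ be the set of dyadic cubes of side $\sigma_i$ that meet $S(h)$. It is connected under face adjacency, and $|\mathcal C(h)|\le c_Dn(h)/L_i$ by Eq. (10).

We describe the nodes from the root downward, each with a known starting cube in $\mathcal C(h)$. For the root, this is the cube containing $x$.

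*Every node.* Specify $\mathcal C(h)$ by a walk from the starting cube, of at most $2|\mathcal C(h)|$ steps, followed by a stop symbol. One more bit says whether $h$ is a leaf.

*Nodes with children.* There are at most $n(h)/L_{i-1}\le2n(h)/L_i$ children. Choose a starting cube for each. It is one of the $2^D|\mathcal C(h)|$ cubes of side $\sigma_{i-1}$ contained in the cubes of $\mathcal C(h)$. Run through these in lexicographic order, recording in unary how many children start in each. The children are then described in that order.

So far a node of stage $i$ has cost $O(n(h)/L_i)$ bits. The nodes of one stage have total size at most $n$, so the total cost is $O(n\sum_i1/L_i)=O(n)$.

*Leaves.* For a leaf $\ell$ of stage $i$, record the following:

1. The size $n(\ell)$, in unary.
2. Which cubes of $\mathcal C(\ell)$ meet $\operatorname{supp}k(\ell)$.
3. For each cube counted in $w_i(k(\ell))$, from the largest downward, which of its $2^D$ subcubes meet $\operatorname{supp}k(\ell)$. This determines $\operatorname{supp}k(\ell)$.
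4. Each nonzero entry $k(\ell)_y$, in a self-delimiting binary code of length $O(1+\log|k(\ell)_y|)=O(|k(\ell)_y|^{1/2})$.

Since $w_i(k(\ell))\le n(\ell)$, the leaf costs $O(n(\ell))$ bits. The leaf sizes add up to $n$, which completes the count.
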